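\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\subjclass[2020]{Primary 55N91, 22A22; Secondary 55R91}
\keywords{Bredon-Illman cohomology, local coefficients, Morita equivalence, principal bundles}

\begin{document}

\title[Morita Invariance from a Pullback Square]{Morita Invariance of Twisted Bredon-Illman Cohomology Follows from a Pullback Square}
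\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farsi-Scull-Watts that twisted Bredon-Illman cohomology is a Morita invariant of compact Lie group actions, for arbitrary isotropy and arbitrary coefficient systems. An equivariant map into a principal bundle forms a pullback square with its map of orbit spaces. We apply this observation to a tube, to an orbit, and to a simplex. The same argument covers proper actions of non-compact Lie groups, and continuous actions of compact Lie groups on completely regular spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Bredon-Illman cohomology \cite{Br67,Il75} studies a $G$-space $X$ through its fixed sets. In the twisted theory of Mukherjee-Mukherjee \cite{MM96}, the coefficients may vary along those fixed sets: they form a functor on tom Dieck's discrete fundamental groupoid $\Pi(G\ltimes X)$. Both the coefficients and the cochains are defined in terms of subgroups of $G$. Actions of quite different groups can present the same orbifold or stack, so it is not evident that the result is an invariant of the object being presented.

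Two actions present the same stack when their action groupoids are Morita equivalent. Concretely, a $G$-manifold $X$ and an $H$-manifold $Y$ are so related when they are the two quotients
$$X=Z/H\xleftarrow{\ \lambda\ }Z\xrightarrow{\ \rho\ }Z/G=Y$$
of a $(G\times H)$-manifold $Z$ on which each factor acts principally. Such a $Z$ is called a biprincipal bibundle. Our aim is a simple proof of the following result, which is Theorem~\ref{t:main} below.

\begin{maintheorem}[Farsi-Scull-Watts \cite{FSW25}]
Let $G$ and $H$ be compact Lie groups, and let $Z$ be a biprincipal bibundle between action groupoids $G\ltimes X$ and $H\ltimes Y$. Every coefficient system $\calA$ on $\Pi(H\ltimes Y)$ transfers across $Z$ to a coefficient system $\lambda_*\rho^*\calA$ on $\Pi(G\ltimes X)$, well defined up to natural isomorphism, and
$$H^\bullet_\BI(G\ltimes X;\lambda_*\rho^*\calA)\cong H^\bullet_\BI(H\ltimes Y;\calA).$$
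\end{maintheorem}

The only earlier proof known to us is that of \cite{FSW25}. We keep its plan, which is to show that $\lambda$ is a fibration on fixed sets, move coefficients with a right inverse of $\Pi\lambda$, and compare cochains by lifting simplices to $Z$. In \cite{FSW25}, the fibration comes from Bierstone's theorem on equivariant bundles, a patching argument for paths, and Ehresmann's lemma. The right inverse is built by hand. Its well-definedness, its functoriality, two naturality statements, and the lifting of orbit twist maps are then checked by separate calculations with elements of $H$.

We replace all of this with one classical fact: an equivariant map $f\colon E\to Z$ identifies $E$ with $(E/H)\times_XZ$ (Lemma~\ref{l:square}). It is used three times.
\begin{enumerate}
\item When $f$ is the projection of a \emph{tube} onto a fiber of $\lambda$, it gives the fibration.
\item When $E$ is an \emph{orbit}, it shows that $\Pi\lambda$ is fully faithful. The transfer of coefficients is then formal.
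\item When $f$ is an equivariant \emph{simplex}, it lifts orbit twist maps, and this identifies the cochain complexes.
\end{enumerate}
The proof quotes two theorems, neither of them equivariant: the tubular neighborhood theorem, and the homotopy lifting property of fiber bundles. Since smoothness and compactness serve mainly to produce the tube, the argument also reaches beyond the setting of \cite{FSW25}; see Corollary~\ref{c:extensions}.

Apart from \cite{FSW25}, the following work is related to ours, with the closest listed first.
\begin{itemize}
\item Pronk-Scull \cite{PS19} prove Morita invariance of the fundamental groupoid for representable orbifolds, and \cite{FSW25} extends this to compact Lie group actions. Theorem~\ref{t:pi} is a direct proof of that invariance. Earlier, \cite{PS10} treated ordinary Bredon cohomology, with finite isotropy and a restricted class of coefficients.
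\item Lemma~\ref{l:square} is standard in bundle theory \cite[Chapter 4]{Hu94}. Equivariant local triviality of smooth bundles is due to Bierstone \cite{Bi73}, and the use of tubes and slices to study it is also standard \cite{La82}. The induced bundles on fixed sets are described by Lashof-May \cite{LM86}. We prove the small part of this theory that we need.
\item Global homotopy theory gives another route to invariants that do not depend on a presentation. See Juran \cite{Ju20} for orbifold cohomology theories represented by orthogonal spectra, and Konovalov-Prikhodko \cite{KP26} for local systems on global spaces. We do not use that machinery.
\end{itemize}

Section~\ref{s:bibundles} contains the pullback square and its application to tubes. Section~\ref{s:pi} applies it to the fundamental groupoid, and Section~\ref{s:coeff} deduces the transfer of coefficients. Section~\ref{s:cohomology} applies it to cochains, proves the Main Theorem, and closes with the two extensions and an example.

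\section{Bibundles \& the Pullback Square}\label{s:bibundles}

This section contains all of the geometry in the paper. Until Corollary~\ref{c:extensions}, $G$ and $H$ are compact Lie groups acting smoothly on manifolds $X$ and $Y$. Manifolds have no boundary, subgroups are closed, and maps are continuous. We put $L:=G\times H$, identify $H$ with $1\times H$, and regard $G$-spaces as $L$-spaces through $\pr_1$.

\begin{definition}[Biprincipal Bibundle]\label{d:bibundle}
The \textbf{action groupoid} $G\ltimes X$ has objects $x\in X$ and arrows $(g,x)\colon x\to gx$. A \textbf{biprincipal bibundle} between $G\ltimes X$ and $H\ltimes Y$ is a manifold $Z$ with a smooth left action of $G\ltimes X$ along $\lambda\colon Z\to X$ and a commuting smooth right action of $H\ltimes Y$ along $\rho\colon Z\to Y$, such that $\lambda$ is a principal $(H\ltimes Y)$-bundle and $\rho$ is a principal $(G\ltimes X)$-bundle. When one exists, the two groupoids are \textbf{Morita equivalent}.
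\end{definition}

Fix such a $Z$. The formulas $gz:=(g,\lambda(z))\cdot z$ and $hz:=z\cdot(h,\rho(z))^{-1}$ define commuting left actions of $G$ and $H$, so $Z$ is an $L$-manifold. In these terms the definition gives:
\begin{enumerate}
\item[(B1)] $\lambda$ is an $L$-equivariant open surjection whose fibers are the $H$-orbits, so $X=Z/H$;
\item[(B2)] if $\lambda(z')=\lambda(z)$, there is a unique $d(z',z)\in H$ with $z'=d(z',z)z$, and the map $d\colon Z\times_XZ\to H$ is continuous.
\end{enumerate}
The situation is symmetric, so each statement proved for $\lambda$ also holds for $\rho$, with $G$ and $H$ exchanged. We write $q\colon E\to E/H$ for the orbit map of an $H$-space, and $f/H$ for the map of orbit spaces induced by an $H$-map $f$.

\begin{lemma}[The Pullback Square]\label{l:square}
Let $J\leq G$, let $E$ be a $(J\times H)$-space, and let $f\colon E\to Z$ be $(J\times H)$-equivariant. Then
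$$\xymatrix{E\ar[r]^{f}\ar[d]_{q} & Z\ar[d]^{\lambda}\\ E/H\ar[r]_-{f/H} & X}$$
is a pullback: $(q,f)\colon E\to(E/H)\times_XZ$ is an equivariant homeomorphism. In particular, $E^\Gamma\cong(E/H)^\Gamma\times_{X^\Gamma}Z^\Gamma$ for each $\Gamma\leq J\times H$.
\end{lemma}

\begin{proof}
The continuous map $E\times_XZ\to E$ given by $(e,z)\mapsto d(z,f(e))\,e$ is unchanged when $e$ is replaced by $he$ with $h\in H$. Since $q$ is an open surjection, so is its base change $E\times_XZ\to(E/H)\times_XZ$. Our map therefore descends to a continuous map $(E/H)\times_XZ\to E$, which is inverse to $(q,f)$. Finally, $(q,f)$ is equivariant, and a pair is fixed by $\Gamma$ exactly when both of its entries are.
\end{proof}

The first application is to a tube.

\begin{proposition}[Fibration on Fixed Sets]\label{p:fibration}
Let $\Gamma\leq L$ and $K:=\pr_1(\Gamma)$. Then $\lambda\colon Z^\Gamma\to X^K$ has the homotopy lifting property for disks.
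\end{proposition}

\begin{proof}
Average a Riemannian metric on $Z$ so that $L$ acts by isometries. For $x\in X^K$, the fiber $F:=\lambda^{-1}(x)$ is a compact submanifold invariant under $K\times H$. The tubular neighborhood theorem \cite[Theorem 5.25]{Le18} says that for small $\varepsilon>0$, the exponential map takes the normal vectors to $F$ of length less than $\varepsilon$ diffeomorphically onto an open set $W\supseteq F$. Isometries commute with the exponential map, so $W$ is $(K\times H)$-invariant and the projection $r\colon W\to F\subseteq Z$ is equivariant.

By (B1), $U:=W/H$ is an open neighborhood of $x$ with $\lambda^{-1}(U)=W$. The map $r/H\colon U\to X$ is constant at $x$, so Lemma~\ref{l:square} reads $W\cong U\times F$. As $\Gamma\leq K\times H$, we obtain
$$W^\Gamma\cong U^K\times F^\Gamma\quad\text{over }U^K.$$
Thus over each component of $X^K$, the map $Z^\Gamma\to X^K$ is a fiber bundle, possibly with empty fiber. Fiber bundles have the homotopy lifting property for disks \cite[Proposition 4.48]{Ha02}.
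\end{proof}

Let $\Delta_n$ be the standard simplex, with vertices $v_0,\dots,v_n$. When $\pr_1(\Gamma)=K$, we identify $(\Delta_n\times L/\Gamma)/H$ with $\Delta_n\times G/K$ by means of $q(u,(g,h)\Gamma)=(u,gK)$.

\begin{corollary}[Existence of Lifts]\label{c:lifts}
Every $G$-map $\sigma\colon\Delta_n\times G/K\to X$ equals $\tau/H$ for some $L$-map $\tau\colon\Delta_n\times L/\Gamma\to Z$ with $\pr_1(\Gamma)=K$.
\end{corollary}

\begin{proof}
Choose $z\in Z$ over $\sigma(v_0,K)$, and let $\Gamma$ be its stabilizer in $K\times H$. The fiber through $z$ is preserved by $K$ and is a single $H$-orbit, so $\pr_1(\Gamma)=K$. The map $\sigma(\cdot,K)\colon\Delta_n\to X^K$ is homotopic to the constant map at $\lambda(z)$, which lifts to $Z^\Gamma$. By Proposition~\ref{p:fibration}, $\sigma(\cdot,K)$ has a lift $s\colon\Delta_n\to Z^\Gamma$. Set $\tau(u,\ell\Gamma):=\ell s(u)$.
\end{proof}

\begin{example}[Two Hopf Fibrations]\label{x:hopf}
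Let $G=H=\mathrm{U}(1)$ act on $Z=\mathbb{S}^3\subset\mathbb{C}^2$ by $(g,h)(z_1,z_2)=(ghz_1,g^{-1}hz_2)$. Each factor acts freely, and $X$ and $Y$ are $2$-spheres rotating about an axis. Every point of the circle $C=\{z_2=0\}$ has stabilizer $\Gamma=\{(g,g^{-1})\}$. Here $Z^\Gamma=C$, while $X^G$ consists of both poles. So empty fibers do occur in Proposition~\ref{p:fibration}.
\end{example}

\section{The Fundamental Groupoid}\label{s:pi}

We next compare the categories on which coefficient systems are defined. The definition is tom Dieck's \cite[I.10.9]{tD87}, written using the identification of $G$-maps $G/K\to E$ with points of $E^K$.

\begin{definition}[Discrete tom Dieck Fundamental Groupoid]\label{d:pi}
The \textbf{fundamental groupoid} $\Pi(G\ltimes X)$ is the following category.
\begin{enumerate}
\item \textbf{Objects} are $G$-maps $x\colon G/K\to X$ with $K\leq G$.
\item \textbf{Arrows} from $x$ to $x'\colon G/K'\to X$ are classes $[e,p]$ of pairs consisting of a point $e\in(G/K')^K$ and a path $p$ in $X^K$ from $x(K)$ to $x'(e)$. Two pairs are equivalent if they are joined by a continuous family $(e_t,p_t)$, $t\in[0,1]$, of such pairs.
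\item The \textbf{composite} of $[gK',p]$ followed by $[g'K'',p']$ is $[gg'K'',p*gp']$.
\end{enumerate}
\end{definition}

Dividing by $H$ gives a functor $\Pi\lambda\colon\Pi(L\ltimes Z)\to\Pi(G\ltimes X)$, which sends an object $z$ to $z/H$ and an arrow $[\tilde e,\tilde p]$ to $[q(\tilde e),\lambda\circ\tilde p]$. To study it, we apply the pullback square to an orbit.

\begin{theorem}[$\Pi\lambda$ is an Equivalence]\label{t:pi}
The functor $\Pi\lambda$ is surjective on objects and fully faithful.
\end{theorem}

\begin{proof}
Surjectivity on objects is the case $n=0$ of Corollary~\ref{c:lifts}. Let $z\colon L/\Gamma\to Z$ and $z'\colon L/\Gamma'\to Z$ be objects over $x\colon G/K\to X$ and $x'\colon G/K'\to X$. Lemma~\ref{l:square}, with $f=z'$, identifies
\begin{equation}\label{e:orbit}
(L/\Gamma')^\Gamma=(G/K')^K\times_{X^K}Z^\Gamma,
\end{equation}
the two projections being $q$ and $z'$.

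Given an arrow $[e,p]\colon x\to x'$, use Proposition~\ref{p:fibration} to lift $p$ to a path $\tilde p$ in $Z^\Gamma$ starting at $z(\Gamma)$. Then $\tilde e:=(e,\tilde p(1))$ is a point of \eqref{e:orbit}, and $[\tilde e,\tilde p]\colon z\to z'$ maps to $[e,p]$. So $\Pi\lambda$ is full.

Suppose that $(\tilde e_0,\tilde p_0)$ and $(\tilde e_1,\tilde p_1)$ represent arrows $z\to z'$, and that their images are joined by a family $(e_t,p_t)$. The square $(s,t)\mapsto p_t(s)$ in $X^K$ is already lifted on the sides $t=0$, $t=1$, and $s=0$, by $\tilde p_0$, $\tilde p_1$, and the constant $z(\Gamma)$. A homeomorphism of the square carries these three sides onto one side, so Proposition~\ref{p:fibration} extends this to a lift $(s,t)\mapsto\tilde p_t(s)$ in $Z^\Gamma$. By \eqref{e:orbit}, $\tilde e_t:=(e_t,\tilde p_t(1))$ is a path from $\tilde e_0$ to $\tilde e_1$, and the family $(\tilde e_t,\tilde p_t)$ joins the given pairs. So $\Pi\lambda$ is faithful.
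\end{proof}

\section{Transfer of Coefficient Systems}\label{s:coeff}

With Theorem~\ref{t:pi} in hand, moving coefficients across $Z$ is elementary category theory. The pullback and pushforward below are those of \cite[Section 4]{FSW25}.

\begin{definition}[Pullback \& Pushforward]\label{d:coeff}
A \textbf{coefficient system} is a contravariant functor from a fundamental groupoid to abelian groups. The \textbf{pullback} of a system $\calB$ on $\Pi(G\ltimes X)$ is $\lambda^*\calB:=\calB\circ\Pi\lambda$. A \textbf{pushforward} of a system $\calC$ on $\Pi(L\ltimes Z)$ is $\lambda_*\calC:=\calC\circ\Sigma$, where $\Sigma$ is any functor with $\Pi\lambda\circ\Sigma=\id$.
\end{definition}

\begin{proposition}[Properties of the Pushforward]\label{p:pushforward}
Pushforwards of $\calC$ exist, each satisfies $\lambda^*\lambda_*\calC\cong\calC$, and any two are naturally isomorphic.
\end{proposition}

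\begin{proof}
By Theorem~\ref{t:pi}, we may choose an object $\Sigma x$ over each object $x$, and send each arrow $x\to x'$ to the unique arrow $\Sigma x\to\Sigma x'$ over it. Uniqueness makes $\Sigma$ a functor.

For any right inverse $\Sigma$ and any object $z$, there is a unique arrow $\Sigma(z/H)\to z$ over the identity of $z/H$. These arrows are invertible and natural in $z$, because $\Pi\lambda$ is fully faithful. Hence $\Sigma\circ\Pi\lambda\cong\id$, and so $\lambda^*\lambda_*\calC\cong\calC$. If $\Sigma'$ is another right inverse, then $\Sigma=\Sigma\circ\Pi\lambda\circ\Sigma'\cong\Sigma'$.
\end{proof}

\section{Twisted Bredon-Illman Cohomology}\label{s:cohomology}

It remains to compare cochains. We recall the complex of \cite[Section 3]{MM96}, borrowing the term ``orbit twist map'' from \cite{FSW25}.

\begin{definition}[Simplices \& Orbit Twist Maps]\label{d:simplices}
An \textbf{equivariant $n$-simplex} of $X$ is a $G$-map $\sigma\colon\Delta_n\times G/K\to X$. Its \textbf{faces} $\sigma^{(j)}$ are its restrictions to the faces of $\Delta_n$, and its \textbf{initial vertex} is the object $\sigma_0:=\sigma(v_0,\cdot)$ of $\Pi(G\ltimes X)$. For $n\geq1$, its \textbf{initial edge} is the arrow
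$$\epsilon_\sigma:=\big[K,\ t\mapsto\sigma((1-t)v_0+tv_1,K)\big]\colon\sigma_0\to(\sigma^{(0)})_0.$$
An \textbf{orbit twist map} $a\colon\sigma\to\sigma'$ between $n$-simplices is a $G$-map $a\colon\Delta_n\times G/K\to\Delta_n\times G/K'$ that preserves the $\Delta_n$-coordinate and satisfies $\sigma'\circ a=\sigma$. The point $\pr_2a(v_0,K)$ and the constant path define an arrow $a_0\colon\sigma_0\to\sigma'_0$.
\end{definition}

\begin{definition}[Twisted Bredon-Illman Cohomology]\label{d:cochains}
Let $\calB$ be a coefficient system on $\Pi(G\ltimes X)$. An \textbf{$n$-cochain} $c\in S^n_\BI(G\ltimes X;\calB)$ assigns an element $c(\sigma)\in\calB(\sigma_0)$ to each equivariant $n$-simplex, subject to
\begin{equation}\label{e:cochain}
c(\sigma)=\calB(a_0)\,c(\sigma')\quad\text{for every orbit twist map }a\colon\sigma\to\sigma'.
\end{equation}
The coboundary is
$$\delta c(\sigma):=\calB(\epsilon_\sigma)\,c(\sigma^{(0)})+\sum_{j=1}^{n+1}(-1)^jc(\sigma^{(j)}),$$
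and $H^\bullet_\BI(G\ltimes X;\calB)$ is the cohomology of this complex.
\end{definition}

\begin{proposition}[Pullback of Cochains]\label{p:cochains}
For every $\calB$, the formula $(\lambda^*c)(\tau):=c(\tau/H)$ defines an isomorphism of cochain complexes
$$\lambda^*\colon S^\bullet_\BI(G\ltimes X;\calB)\to S^\bullet_\BI(L\ltimes Z;\lambda^*\calB).$$
\end{proposition}

For the proof, we apply the pullback square a last time, to a simplex.

\begin{lemma}\label{l:twists}
If $\tau$ and $\tau'$ are equivariant $n$-simplices of $Z$, then every orbit twist map $a\colon\tau/H\to\tau'/H$ equals $\tilde a/H$ for an orbit twist map $\tilde a\colon\tau\to\tau'$.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be the domains of $\tau$ and $\tau'$. By Lemma~\ref{l:square}, $E'=(E'/H)\times_XZ$. Since $(\tau'/H)\circ a\circ q=\lambda\circ\tau$, we have an $L$-map $\tilde a:=(a\circ q,\tau)\colon E\to E'$. It satisfies $\tau'\circ\tilde a=\tau$ and $q\circ\tilde a=a\circ q$, and by the second equation it preserves the $\Delta_n$-coordinate.
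\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cochains}]
Dividing by $H$ commutes with taking faces and sends orbit twist maps to orbit twist maps. Moreover, $\Pi\lambda$ sends $\tau_0$, $\epsilon_\tau$, and $\tilde a_0$ to $(\tau/H)_0$, $\epsilon_{\tau/H}$, and $(\tilde a/H)_0$. Hence $\lambda^*$ is a map of cochain complexes. It is injective by Corollary~\ref{c:lifts}.

Let $\tilde c\in S^n_\BI(L\ltimes Z;\lambda^*\calB)$. Lemma~\ref{l:twists} and the cochain condition for $\tilde c$ give
\begin{equation}\label{e:descent}
\tilde c(\tau)=\calB(a_0)\,\tilde c(\tau')\quad\text{for every orbit twist map }a\colon\tau/H\to\tau'/H.
\end{equation}
Taking $a=\id$ shows that $\tilde c(\tau)$ depends only on $\tau/H$. By Corollary~\ref{c:lifts}, the rule $c(\tau/H):=\tilde c(\tau)$ therefore defines $c$ on all equivariant $n$-simplices of $X$, and \eqref{e:descent} becomes \eqref{e:cochain}. So $c$ is a cochain with $\lambda^*c=\tilde c$.
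\end{proof}

The Main Theorem follows.

\begin{theorem}[Morita Invariance]\label{t:main}
Let $G$ and $H$ be compact Lie groups, let $X\xleftarrow{\lambda}Z\xrightarrow{\rho}Y$ be any biprincipal bibundle between $G\ltimes X$ and $H\ltimes Y$, and let $\calA$ be any coefficient system on $\Pi(H\ltimes Y)$. For every choice of pushforward $\lambda_*\rho^*\calA$, there is an isomorphism of cochain complexes inducing
$$H^\bullet_\BI(G\ltimes X;\lambda_*\rho^*\calA)\cong H^\bullet_\BI(H\ltimes Y;\calA).$$
\end{theorem}

\begin{proof}
A natural isomorphism of coefficient systems, applied to the values of cochains, respects \eqref{e:cochain} and commutes with $\delta$. Therefore
\begin{align*}
S^\bullet_\BI(G\ltimes X;\lambda_*\rho^*\calA)
&\cong S^\bullet_\BI(L\ltimes Z;\lambda^*\lambda_*\rho^*\calA)&&\text{by Proposition~\ref{p:cochains} for $\lambda$,}\\
&\cong S^\bullet_\BI(L\ltimes Z;\rho^*\calA)&&\text{by Proposition~\ref{p:pushforward},}\\
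&\cong S^\bullet_\BI(H\ltimes Y;\calA)&&\text{by Proposition~\ref{p:cochains} for $\rho$.}\qedhere
\end{align*}
\end{proof}

Tubes exist under weaker hypotheses than ours, and so the theorem extends. In the following, the definitions of $\Pi$ and $S^\bullet_\BI$ are unchanged.

\begin{corollary}[Proper Actions \& Continuous Actions]\label{c:extensions}
The conclusion of Theorem~\ref{t:main} also holds in each of these settings.
\begin{enumerate}
\item $G$ and $H$ are arbitrary Lie groups acting smoothly and properly on manifolds $X$ and $Y$, and $Z$ is a biprincipal bibundle.
\item $G$ and $H$ are compact Lie groups, $Z$ is a completely regular Hausdorff $(G\times H)$-space on which each factor acts freely, $X=Z/H$, and $Y=Z/G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Besides (B1) and (B2), the argument used two facts. The first is that a subgroup $\Gamma\leq L$ with $Z^\Gamma\neq\emptyset$ is compact, so that $K=\pr_1(\Gamma)$ is compact too. The second is that for $x\in X^K$, the fiber $F=\lambda^{-1}(x)$ is a $(K\times H)$-equivariant retract of an invariant open neighborhood. Note that $F$ is a single $(K\times H)$-orbit.

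In (1), (B1) and (B2) hold as before. The stabilizer of $z$ in $L$ is the image of the compact stabilizer of $\lambda(z)$ under $k\mapsto(k,d(z,kz))$, which gives the first fact. The principal action of $H$ on $Z$ is proper, hence so is the action of $K\times H$. Every orbit of a smooth proper action is an equivariant retract of an invariant open neighborhood \cite[Theorem 2.4.1]{DK00}, which gives the second.

In (2), (B1) and the first fact are clear, and $d$ is continuous because it has closed graph and compact target. Every orbit of a compact Lie group in a completely regular Hausdorff space is an equivariant retract of an invariant open neighborhood \cite[Theorem II.5.4]{Br72}, which gives the second fact.
\end{proof}

We finish by following one coefficient system across a bibundle.

\begin{example}[Two Hopf Fibrations]
In Example~\ref{x:hopf}, let $x\colon G/G\to X$ and $y\colon H/H\to Y$ be the objects with images $\lambda(C)$ and $\rho(C)$. The only arrow out of $y$ is the identity, so there is a coefficient system $\calA$ with value $\ZZ$ at $y$ and $0$ elsewhere. It distinguishes the two poles, and so does not come from the orbit category. The objects of $\Pi(L\ltimes Z)$ over $y$ are the $L$-maps $L/\Gamma\to C$, and these are also the objects over $x$. Hence $\lambda_*\rho^*\calA$ is $\ZZ$ at $x$ and $0$ elsewhere. In each degree, just one simplex has initial vertex $x$, and likewise for $y$. Both cochain complexes are
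$$\ZZ\xrightarrow{0}\ZZ\xrightarrow{1}\ZZ\xrightarrow{0}\cdots,$$
with cohomology $\ZZ$ in degree $0$ and zero otherwise.
\end{example}

\end{document}
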